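\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\ext{\operatorname{ext}}
\newcommand\SL{\operatorname{SL}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\eu[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A recursion and sharp bounds for extremal rays]{An exact recursion and sharp Fibonacci bounds for the extremal rays of the Hermitian eigencone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectra of $s$ traceless Hermitian $n\times n$ matrices with sum zero form a polyhedral cone $\Gamma_n(s)$. Belkale showed that each extremal ray of this cone is the class of an intersection locus or is induced from a smaller group. His formulas involve Schubert intersection numbers, and induction also produces rays which are not extremal.

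We replace both constructions by one operation on pairs of extremal rays of a smaller cone. It involves no intersection numbers, and we determine exactly when its output is extremal. We then prove that the primitive generator of any extremal ray, written in fundamental weights, has coefficients at most the Fibonacci number $F_{n-1}$, with sum at most $F_{n+1}$. Both bounds are attained for every $n$ once $s\geq n$. This answers a question of Belkale.
\end{abstract}
\maketitle

\section{Introduction}
The Hermitian eigenvalue problem concerns the relations between the spectra of Hermitian matrices and the spectrum of their sum (see \cite{Fu} for a survey). These relations are encoded in the following cone.

\begin{defi}
Fix $s\geq 3$. The eigencone $\Gamma_n(s)\subset(\mathbb{R}^n)^s$ consists of the decreasingly ordered spectra of tuples $(A_1,\dots,A_s)$ of traceless Hermitian $n\times n$ matrices with $A_1+\dots+A_s=0$.
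\end{defi}

This is a rational polyhedral cone, and its facets were determined in \cite{Kly,Be01,KTW}. Its extremal rays were described by Belkale \cite[Theorems 1.9, 1.15 and 1.16]{Be19}. On a regular facet, an extremal ray is either the class of a divisor defined by a Schubert intersection condition, or the image under an induction map of an extremal ray for a Levi subgroup. The description was extended to all semisimple groups by Belkale and Kiers \cite{BK}, and to branching problems by Kiers \cite{Ki}.

To apply it, one lists the facets, computes intersection numbers on Grassmannians, and removes the induced rays which fail to be extremal. The following problems are taken from \cite[Section 1.6, items (2) and (4)]{Be19}.

\begin{problem}\label{prob}
\begin{enumerate}
\item Find a form of induction which takes extremal rays to extremal rays.
\item Bound the coefficients of the generators of the extremal rays.
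\end{enumerate}
\end{problem}

Theorems \ref{main} and \ref{fib} below answer the two parts.

\subsection{Young diagrams and a bilinear form}
Let $C_n$ be the cone of tuples $x=(\lambda_1,\dots,\lambda_s)$, with $\lambda_i^{(1)}\geq\dots\geq\lambda_i^{(n)}\geq0$, whose traceless parts form a point of $\Gamma_n(s)$. Put $\omega_k=(1^k,0^{n-k})$, and let $\varepsilon_i$ be the tuple with $\lambda_i=\omega_n$ and all other entries zero. We identify $\Gamma_n(s)$ with the face of $C_n$ on which all $\lambda_i^{(n)}$ vanish. Then
$$C_n=\Gamma_n(s)\times\mathbb{R}_{\geq0}\varepsilon_1\times\dots\times\mathbb{R}_{\geq0}\varepsilon_s .$$
Duality $\omega_k\mapsto\omega_{n-k}$ is an involution $x\mapsto x^*$ of $\Gamma_n(s)$.

The \emph{level} of $x\in C_n$ is $r(x)=\frac1n\sum_i|\lambda_i|$. The $\lambda_i$ are the spectra of positive semidefinite matrices with sum $r(x)I$, so $\lambda_i^{(1)}\leq r(x)$. Write
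$$\lambda_i=\sum_{k=1}^n x_{i,k}\,\omega_k,\qquad x_{i,0}=r(x)-\lambda_i^{(1)}.$$
We call $x$ \emph{integral} if all $x_{i,k}$, $0\leq k\leq n$, are integers. In that case $\lambda_i$ is a Young diagram with $x_{i,k}$ columns of height $k$. By saturation \cite{KT,DW00}, the integral points of $C_n$ are the tuples with $(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_s})^{\SL(n)}\neq0$. Define
\begin{equation}\label{form}
\eu xy=r(x)r(y)-\sum_{i=1}^s\ \sum_{n\geq k>l\geq0}x_{i,k}\,y_{i,l}.
\end{equation}

\begin{defi}
A \emph{generator} is the first non-zero integral point on an extremal ray. A generator $x$ is \emph{rigid} if $\eu xx=1$. Two generators are \emph{adjacent} if they span a two-dimensional face. The \emph{elementary} generators of $\Gamma_n(s)$ are the permutations of $(\omega_k,\omega_{n-k},0,\dots,0)$, $0<k<n$.
\end{defi}

We will see in Section \ref{quivers} that $\eu xx\leq1$ and $\eu xy\leq0$ for distinct generators $x,y$. We will also see that $x$ is rigid exactly when all its multiples have one-dimensional spaces of invariants. Thus the rigid generators span the F-rays of \cite{Be19}.

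\subsection{A formula for induction}
\begin{defi}
Let $x\neq y$ be generators of $C_n$ with $y$ rigid, and let $c\geq1$ be an integer. Define $x*_cy$ to be the tuple whose $i$th diagram has, for each $k=1,\dots,n$,
$$x_{i,k}-\eu xy\,y_{i,k}\quad\text{columns of height}\quad k+c\,(y_{i,0}+\dots+y_{i,k-1}).$$
\end{defi}

\begin{theorem}\label{main}
\begin{enumerate}
\item The tuple $x*_cy$ lies in $C_{n+c\,r(y)}$. It spans an extremal ray if and only if $x$ and $y$ are adjacent.
\item If $\eu xy\eu yx=0$, then $x$ and $y$ are adjacent. In all cases
$$\eu{x*_cy}{x*_cy}=\eu xx-\eu xy\eu yx.$$
\item Up to duality, every non-elementary extremal ray of $\Gamma_{n'}(s)$ is spanned by some $x*_cy$, where $x,y$ are adjacent generators of a cone $C_n$ with $n<n'$ and $y$ is rigid.
\end{enumerate}
\end{theorem}

So the recursion over adjacent pairs produces all extremal rays and no others. It needs neither the facets nor any Schubert calculus. For rigid rays, the test for adjacency is a single equation.

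\begin{corollary}\label{rigidrec}
The rigid generators of the cones $C_n$, $n\geq 1$, form the smallest collection which contains the $\varepsilon_i$ and the elementary generators, is stable under the duality of each $\Gamma_n(s)$, and contains all $x*_cy$ whenever it contains $x,y\in C_n$ with $\eu yx=0$.
\end{corollary}

\begin{example}
Let $s=3$. In $C_2$, the generator $x=(\omega_1,\omega_1,0)$ has $\eu{\varepsilon_3}x=0$ and $\eu x{\varepsilon_3}=-1$. We obtain $x*_1\varepsilon_3=(\omega_2,\omega_2,\omega_2)\in\Gamma_3(3)$. Its dual gives $(\omega_1,\omega_1,\omega_1)*_1\varepsilon_1=(\omega_1+\omega_3,\omega_2,\omega_2)\in\Gamma_4(3)$, which is the ray of \cite[Example 1.12]{Be19}.
\end{example}

\subsection{The size of extremal rays}
Let $F_0=0$, $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{fib}
Let $n\geq2$ and $s\geq 3$. Every generator $x$ of $\Gamma_n(s)$ satisfies
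$$\sum_{k\geq1} x_{i,k}\leq F_{n-1}\ \ (1\leq i\leq s),\qquad r(x)\leq F_n,\qquad \sum_{i=1}^s\sum_{k\geq1}x_{i,k}\leq F_{n+1}.$$
If $s\geq n$, there is a rigid generator of the form
$$(\omega_{k_1},\,F_1\omega_{k_2},\,F_2\omega_{k_3},\dots,F_{n-1}\omega_{k_n},\,0,\dots,0),$$
and it attains all three bounds.
\end{theorem}

The classes of Belkale's basic divisors are generators, by saturation and \cite[Lemma 2.1]{Be19}. So the intersection numbers $c_{i,b}$ of \cite[Proposition 1.10]{Be19} are at most $F_{n-1}$. The growth remains exponential when $s$ is fixed.

\begin{proposition}\label{fixeds}
Let $M_n(s)$ be the largest value of $\sum_i\sum_{k\geq1}x_{i,k}$ on generators of $\Gamma_n(s)$. Let $\theta_s>1$ be defined by $\theta_s^{-2}+\theta_s^{-3}+\dots+\theta_s^{-s}=1$.
\begin{enumerate}
\item There is $c_s>0$ such that $M_n(s)\geq c_s\theta_s^n$ for all $n\geq2$.
\item $M_n(3)\leq3\cdot5^{n/4}$.
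\end{enumerate}
\end{proposition}

Here $\theta_3=1.324\ldots$ and $5^{1/4}=1.495\ldots$, and $\theta_s$ increases to the golden ratio.

\subsection{Comparison with earlier work}
We use the quiver approach of Derksen and Weyman \cite{DW00,DW11}. They parameterize faces by Schur sequences, and they peel real roots off the ends of such a sequence to compute the semi-invariants along an extremal ray. This is the starting point for Theorem \ref{main}(3).

For $s=3$, the form \eqref{form} is, up to conventions, that of Bercovici, Li and Timotin \cite{BLT}, who used it to characterize rigid overlays of honeycombs. Bercovici and Li \cite{BL} construct all extreme rigid honeycombs from overlays of two honeycombs of smaller weight. Corollary \ref{rigidrec} is a relative of their result, and of Schofield's induction for exceptional representations \cite{S91}. Theorem \ref{main} also covers the non-rigid rays, with the same formula.

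As for size, Cramer's rule applied to the facet equations gives a bound $(sn)^{O(sn)}$; see \cite[Section 6]{DM} for estimates of this kind for quivers. A family of Kiers and Orelowitz, recorded in \cite{Be22}, has level quadratic in $n$. The main work of this paper is the proof of Theorem \ref{fib}. It compares the effects of removing a term from the two ends of an exceptional sequence.

\subsection{Questions left open}
We do not determine $M_n(s)$ for $n>s$, or its exact rate of growth for fixed $s$. Also, when $\eu xy\eu yx\neq0$, the values of the form do not decide adjacency (Section \ref{nonrigidex}). In that case adjacency is tested by a linear program on the list of generators of $C_n$, which the recursion has already produced.

\section{Representations of star quivers}\label{quivers}

\subsection{Flags and duality}
A \emph{star quiver} $Q$ has a central vertex $0$, vertices $(i,l)$ for $1\leq i\leq s$ and $1\leq l\leq J_i$, and arrows $(i,l)\to(i,l-1)$. Here $J_i\geq0$ and $(i,0)=0$. We work over $\mathbb{C}$, and use one letter for a representation and its dimension vector. For $X\in\mathbb{Z}^{Q_0}$ set $X(i,J_i+1)=0$ and
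\begin{gather*}
m_{i,l}(X)=X(i,l)-X(i,l+1)\quad(0\leq l\leq J_i),\\
r(X)=X(0),\qquad w_i(X)=X(i,1),\qquad u(X)=\sum_iw_i(X)-r(X).
\end{gather*}
We call $r(X)$ the \emph{rank} and the $w_i(X)$ the \emph{widths} of $X$. The Euler form $\dim\Hom-\dim\Ext$ is
$$\eu XY=r(X)r(Y)-\sum_i\sum_{k>l}m_{i,k}(X)\,m_{i,l}(Y).$$
Let $e_v$, $P_v$, $I_v$ be the simple, projective and injective representations at a vertex $v$. For $v=(i,l)\neq0$ we have $\eu X{e_v}=m_v(X)$ and $\eu{e_v}X=-m_{i,l-1}(X)$.

An indecomposable representation of rank zero is an \emph{interval} on one arm. In one of positive rank all maps are injective. We call representations with injective maps \emph{flag representations}. They have no non-zero subrepresentation of rank zero, and satisfy $\dim\Hom(X,e_v)=m_v(X)$ for $v\neq 0$.

Let $\tau$ denote the Auslander--Reiten translation, and also the linear map defined by $\eu XY=-\eu Y{\tau X}$. Taking $Y$ simple gives
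\begin{equation}\label{tau}
\begin{gathered}
r(\tau X)=u(X),\qquad m_{i,l}(\tau X)=m_{i,l+1}(X)\quad(l<J_i),\\
m_{i,J_i}(\tau X)=u(X)-w_i(X).
\end{gathered}
\end{equation}

\begin{lemma}\label{ext}
Let $X\neq P_0$ and $Y$ be indecomposable, and write $\ext=\dim\Ext$. Then $u(X)\geq0$.
\begin{enumerate}
\item If $u(X)\geq1$, then $w_i(X)\leq u(X)$ for all $i$, and $\ext(X,Y)\leq u(X)r(Y)$.
\item If $u(X)=0$, then $X$ is projective or is an interval with all widths zero, and $\ext(X,Y)\leq\max(1,w_1(Y),\dots,w_s(Y))$.
\end{enumerate}
In particular $\ext(X,Y)\leq r(Y)$ if $u(X)\leq1$ and $r(Y)\geq1$.
\end{lemma}
\begin{proof}
This is clear for projective $X$. Otherwise $\tau X$ is indecomposable of rank $u(X)$, and $\Ext(X,Y)$ is dual to $\Hom(Y,\tau X)$. If $u(X)\geq1$, then $\tau X$ is a flag representation. So \eqref{tau} gives $w_i\leq u$, and a map to $\tau X$ is determined at the vertex $0$. If $u(X)=0$, then $\tau X$ is a non-injective interval $[l,l']$ on an arm $i$, and $X$ is the interval $[l+1,l'+1]$. Since $\tau X\subset I_{(i,l)}$, we get $\ext(X,Y)\leq Y(i,l)$.
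\end{proof}

Passing to dual spaces and annihilators is a duality $X\mapsto X^\vee$ on flag representations. It extends linearly to $\mathbb{Z}^{Q_0}$ by $m_{i,l}(X^\vee)=m_{i,J_i-l}(X)$. We have $\eu{X^\vee}{Y^\vee}=\eu YX$, and hence $(\tau X)^\vee=\tau^{-1}(X^\vee)$. Put $X^*=(\tau X)^\vee$. By \eqref{tau},
\begin{equation}\label{star}
r(X^*)=u(X),\qquad u(X^*)=r(X),\qquad w_i(X^*)=w_i(X),
\end{equation}
and $m_{i,l}(X^*)=m_{i,J_i+1-l}(X)$ for $l\geq1$.

\subsection{Cones of semistable dimension vectors}
We recall some results of \cite{King,S92,DW00}. Write $\alpha\perp\beta$ if $\Hom(V,W)=\Ext(V,W)=0$ for general $V,W$ of dimensions $\alpha,\beta$. Call $V$ \emph{$\beta$-semistable} if $\eu V\beta=0$ and $\eu{V'}\beta\geq0$ for all $V'\subset V$. These representations form an abelian subcategory closed under extensions, whose simple objects are called \emph{stable}.

Their dimension vectors are exactly the $\alpha$ with $\alpha\perp\beta$, and these are the lattice points of a rational polyhedral cone $\Sigma(\beta)$. For such $\alpha$, let $\alpha\circ\beta\geq1$ be the dimension of the space of semi-invariants of weight $\eu\alpha\cdot$ on representations of dimension $\beta$. By reciprocity, $\alpha\circ\beta=1$ if there is a dense orbit in dimension $\alpha$.

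\begin{lemma}\label{dict}
Suppose that $r(\beta)=n$ and that the numbers $h_i(l)=n-\beta(i,l)$ satisfy $0=h_i(0)<\dots<h_i(J_i)\leq n$. Then
$$\alpha\mapsto(\lambda_1,\dots,\lambda_s),\qquad\lambda_i=\sum_{l\geq1}m_{i,l}(\alpha)\,\omega_{h_i(l)},$$
identifies $\Sigma(\beta)$ with the face of $C_n$ on which only these column heights occur. It matches lattice points with integral points, rank with level, and the Euler form with \eqref{form}.
\end{lemma}
\begin{proof}
Since $\eu{e_v}\beta<0$ for $v\neq0$, semistable representations are flag representations. So $m_{i,l}\geq0$ on $\Sigma(\beta)$. Next, $\eu\alpha\beta=n\,r(\alpha)-\sum|\lambda_i|$. When this vanishes, the standard computation on each arm \cite[Section 3]{DW00} identifies the semi-invariants of weight $\eu\alpha\cdot$ with $(\bigotimes V_{\lambda_i})^{\SL(n)}$. Finally, an integral tuple lies in $C_n$ exactly when a multiple of it has invariants \cite{Fu}.
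\end{proof}

A primitive vector on an extremal ray of $\Sigma(\beta)$ is the dimension vector of a stable representation, because Jordan--H\"older factors stay on the ray. By Schur's lemma, $\eu xx\leq1$ and $\eu xy\leq0$ for distinct generators.

\begin{lemma}\label{face}
If $\beta_p\perp\beta_q$ for all $p<q$, then $\bigcap_p\Sigma(\beta_p)$ is a face of $\Sigma(\sum_p\beta_p)$.
\end{lemma}
\begin{proof}
By induction we may take two summands. By \cite[Theorem 3.3]{S92}, a general $W$ of dimension $\beta_1+\beta_2$ has a subrepresentation $W_1$ of dimension $\beta_1$. If $\Hom(V,W)=\Ext(V,W)=0$, then $\Hom(V,W_1)=0$, so $\eu V{\beta_1}\leq0$. In case of equality, $\Hom(V,-)$ and $\Ext(V,-)$ vanish on $W_1$ and $W/W_1$. Thus the face $\eu\cdot{\beta_1}=0$ lies in $\Sigma(\beta_1)\cap\Sigma(\beta_2)$. Direct sums give the other inclusion.
\end{proof}

\subsection{Exceptional sequences}
A representation $X$ is \emph{exceptional} if $\Hom(X,X)=\mathbb{C}$ and $\Ext(X,X)=0$. It is then determined by its dimension vector. Let $X^\perp$ be the category of $Y$ with $\Hom(X,Y)=\Ext(X,Y)=0$, and define ${}^\perp X$ symmetrically. A sequence $(X_1,\dots,X_k)$ of exceptional representations is \emph{exceptional} if $X_q\in X_p^\perp$ for $p<q$. It is \emph{complete} if $k=|Q_0|$. We use the following facts \cite{S91,CB,Ri}.

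\begin{enumerate}
\item[(E1)] Under kernels, cokernels and extensions, the sequence generates a category $\cU$ equivalent to the representations of an acyclic quiver with $k$ vertices. The $X_p$ form a basis of $K_0(\cU)$. The categories $\cU^\perp$ and ${}^\perp\cU$ are generated by exceptional sequences of length $|Q_0|-k$, and ${}^\perp(\cU^\perp)=\cU$. The sequence can be completed by inserting terms at any chosen place.
\item[(E2)] If $\eu{X_q}{X_p}\leq0$ for all $p<q$, the $X_p$ are the simple objects of $\cU$.
\item[(E3)] The sequence $(X_2,\dots,X_k,X_1')$ is exceptional, where $X_1'=I_v$ if $X_1=P_v$ and $X_1'=\tau X_1$ otherwise. If $X_k$ is not injective, then $(\tau^{-1}X_k,X_1,\dots,X_{k-1})$ is exceptional.
\end{enumerate}

For an exceptional pair we name the simple objects $E,E'$, so that $(E',E)$ is exceptional.

\begin{lemma}\label{pair}
Let $(V,V')$ be an exceptional pair with $\ell=\eu{V'}V>0$. Then $\ext(E,E')=\ell$, and
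$$V'=aE+bE',\qquad V=bE+(\ell b-a)E',\qquad a^2+b^2-\ell ab=1,$$
with $a\geq0$ and $b\geq1$. Moreover:
\begin{enumerate}
\item Either $V-\ell V'$ is a non-positive combination of $E,E'$, or $V'=E'$ and $0\to V'\otimes\Hom(V',V)\to V\to E\to0$ is exact.
\item Either $V'-\ell V$ is a non-positive combination of $E,E'$, or $V=E$ and $0\to E'\to V'\to V^\ell\to0$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell'=\ext(E,E')$ and $V'=aE+bE'$. The equation $\eu V{V'}=0$ determines the primitive non-negative vector $V$. If $b=0$, then $V=E'$ and $\eu{V'}V=-\ell'$, which is excluded. Otherwise $V=bE+(\ell'b-a)E'$ and $\eu{V'}V=\ell'$.

Now $V-\ell V'=(b-\ell a)E-aE'$ and $b(\ell a-b)=a^2-1$. So this vector is non-positive unless $a=0$, in which case $V$ is the projective cover of $E$. Part (2) is symmetric.
\end{proof}

Note that $(E')^b\subset V'$. Hence $r(E')\geq1$ whenever $V'$ is a flag representation.

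\subsection{The blocks of an extremal ray}
Put $m=|Q_0|-1$. Call a flag representation $Z$ \emph{reduced} if $m_v(Z)>0$ for all $v\neq0$. If $Z$ is reduced and exceptional, its \emph{blocks} are the simple objects of $Z^\perp$, arranged in an exceptional sequence $(\gamma_1,\dots,\gamma_m)$. They have positive rank, since $\eu Z{e_v}>0$ for $v\neq 0$.

\begin{lemma}\label{zq}
Let $Z$ be reduced and exceptional, with $m\geq2$.
\begin{enumerate}
\item $\Ext(\gamma_1,Z)=0$, and $Z+\tau Z=\sum z_q\gamma_q$ with all $z_q\geq1$. Here $z_1=\eu{\gamma_1}Z$ and $z_m=\eu{\tau Z}{\gamma_m}$.
\item $Z^*$ is reduced and exceptional, with blocks $\gamma_m^\vee,\dots,\gamma_1^\vee$ and coefficients $z_m,\dots,z_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The representation $Z$ is non-zero at every vertex and is not projective. Let $\Lambda=\bigoplus P_v$, and form Bongartz's universal extension $0\to\Lambda\to L\to Z^k\to0$. Then $L$ is a projective generator of $Z^\perp$, and $\Ext(L,Z)=0$. The projective cover $L_q$ of $\gamma_q$ in $Z^\perp$ is a summand of $L$, and $L_1=\gamma_1$. If $\Hom(L_q,Z)$ were zero, then $L_q\subset\Lambda$ would be some $P_v$, forcing $Z(v)=0$. So $\eu{L_q}Z\geq1$.

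Since $\eu Z{Z+\tau Z}=0$, we can expand $Z+\tau Z$ in the $\gamma_q$. The coefficients are $z_q=\eu{L_q}{Z+\tau Z}=\eu{L_q}Z$. Pairing with $\gamma_m$ on the right gives the formula for $z_m$. For (2), dualize the exceptional sequence $(\gamma_1,\dots,\gamma_m,\tau Z)$ of flag representations.
\end{proof}

Now let $x$ be any generator of $\Gamma_n(s)$. Choose $Q$ and $\beta$ in Lemma \ref{dict} so that the $h_i(l)$, $l\geq1$, are exactly the column heights of $\lambda_i$. Then $\beta$ is positive at every vertex, and $x$ corresponds to a vector $\alpha$ with $m_v(\alpha)>0$ for all $v\neq0$. The dual $x^*$ corresponds to $(\alpha^*,\beta^\vee)$. We have $m\geq2$, with equality exactly when $x$ is elementary.

The following is the case of extremal rays in \cite[Theorem 5.1]{DW11}, combined with the Refinement Theorem of \cite[Section 4]{DW11}. See also \cite[Theorem 3]{Re}.

\begin{proposition}[Derksen--Weyman]\label{DW}
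There is a decomposition $\beta=c_1\gamma_1+\dots+c_m\gamma_m$, with integers $c_q\geq1$ and linearly independent dimension vectors $\gamma_q$, such that:
\begin{enumerate}
\item a general representation of dimension $\gamma_q$ is stable for the weight $\eu\alpha\cdot$, and in particular $\alpha\perp\gamma_q$;
\item $\gamma_p\perp\gamma_q$ for $p<q$;
\item all $\gamma_q$ are exceptional, except for at most one with $\eu{\gamma_q}{\gamma_q}\leq0$.
\end{enumerate}
\end{proposition}

Stability in (1) means that the weight is zero on the representation and negative on its proper non-zero subrepresentations. We call the $\gamma_q$ the blocks of $x$. They have positive rank. Since $\eu\alpha{e_v}>0$ for $v\neq 0$, stability need only be tested on subrepresentations with flag quotient. As $\eu{\alpha^*}{Y^\vee}=-\eu\alpha Y$, it follows that $\gamma_m^\vee,\dots,\gamma_1^\vee$ serve as blocks for $x^*$.

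If all blocks are exceptional, then (E1) and (E2) show that $\alpha$ is exceptional, with these blocks in the earlier sense. Then $x$ is rigid and $j\alpha\circ\beta=1$ for all $j$.

Suppose instead that one block $M$ is not exceptional. There are then infinitely many stable representations of dimension $M$. So King's moduli space \cite{King} has positive dimension for any sum $\beta'$ of blocks which includes $M$, and
\begin{equation}\label{moves}
j\alpha\circ\beta'\geq2\quad\text{for some }j\geq1 .
\end{equation}
In particular $x$ is not rigid, so $\eu\alpha\alpha\leq0$.

\section{The induction operation}

\subsection{Proof of Theorem \ref{main}(1) and (2)}
Take $J_i=n$ and $\beta(i,l)=n-l$, so that $\Sigma(\beta)=C_n$. The vector $y$ is the dimension vector of a stable exceptional representation $Y$. Consider the projections with kernel $\mathbb{R}y$ given by
$$\pi(\xi)=\xi-\eu\xi y\,y,\qquad\pi'(\xi)=\xi-\eu y\xi\,y .$$
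The cone $\Sigma(\beta)$ is spanned by $y$ and the stable $V\not\cong Y$. These have $\eu Vy\leq0$ and $\eu yV\leq0$, so both projections map $\Sigma(\beta)$ into itself. Moreover, $\pi(V)$ is the dimension vector of the universal extension $0\to Y^{\ext(V,Y)}\to\widetilde V\to V\to0$, and $\widetilde V\in{}^\perp Y$. Since $\pi$ fixes $\Sigma(y)$ pointwise, we get
$$\pi(\Sigma(\beta))=\Sigma(\beta)\cap\Sigma(y).$$

As $cy\perp\beta$, this cone is a face of $\Sigma(\beta+cy)$ by Lemma \ref{face}. Lemma \ref{dict} identifies $\Sigma(\beta+cy)$ with a face of $C_{n+c\,r(y)}$, and sends $\pi(x)$ to $x*_cy$. So $x*_cy$ is extremal if and only if $\pi(x)$ is extremal in $\pi(\Sigma(\beta))$. The extremal rays of a projection along an extremal ray are the images of the two-dimensional faces containing that ray. This proves (1).

If $\eu xy\eu yx=0$, one of the two projections fixes $x$. The image of $\Sigma(\beta)$ under it is a subcone containing the extremal vector $x$, so $x$ is extremal in that image. Hence $x$ and $y$ are adjacent. Expanding $\eu{\pi(x)}{\pi(x)}$ gives the formula in (2). \qed

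\subsection{Proof of Theorem \ref{main}(3) and Corollary \ref{rigidrec}}
Take a non-elementary generator, with $\alpha$, $\beta$ and $\gamma_1,\dots,\gamma_m$ as in Proposition \ref{DW}. Thus $m\geq3$. Put
$$\beta'=\beta-c_1\gamma_1,\qquad G=\bigcap_{q\geq2}\Sigma(\gamma_q).$$
By Lemma \ref{face}, $G$ is a face of $\Sigma(\beta')$. It has dimension at most two, and contains $\alpha$ and $\gamma_1$.

We claim that, after dualizing if necessary, \emph{$\gamma_1$ is exceptional, and the extremal rays of $G$ are spanned by $\gamma_1$ and a primitive vector $X\neq\gamma_1$ of positive rank.}

Suppose first that $\alpha=Z$ is exceptional. By Lemma \ref{zq},
$$r(Z)+u(Z)=\sum_q z_qr(\gamma_q)>z_1r(\gamma_1)+z_mr(\gamma_m).$$
After dualizing we may therefore assume that $X=Z-z_1\gamma_1$ has positive rank. By Lemma \ref{pair}(1), $X$ and $\gamma_1$ are the simple objects $E$ and $E'$ of the category ${}^\perp\{\gamma_2,\dots,\gamma_m\}$ generated by $(Z,\gamma_1)$. The lattice points of $G$ are the dimension vectors in this category, so the claim holds. Note that here $X$ is exceptional and $\eu{\gamma_1}X=0$.

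Suppose next that $\alpha$ is not exceptional. After dualizing, $\gamma_1$ is exceptional. Then $\eu\alpha{\gamma_1}=0\neq\eu{\gamma_1}{\gamma_1}$, so $\dim G=2$. Take $j$ as in \eqref{moves}. If $\gamma_1$ were interior to $G$, then $k\gamma_1-j\alpha\in G$ for large $k$. Multiplying semi-invariants would give $1=k\gamma_1\circ\beta'\geq j\alpha\circ\beta'\geq2$. So $\gamma_1$ spans an extremal ray of $G$.

Let $X$ be the primitive vector on the other ray. Both $X$ and $\gamma_1$ are $\beta'$-stable, and $\alpha$ is proportional to $X-\eu X{\gamma_1}\gamma_1$. Suppose that $r(X)=0$. Since $\eu{e_v}{\beta'}\leq0$ for all $v\neq0$, stability forces $X=e_v$ for some $v$. Then $\eu{\gamma_1}X=\dim\Hom(\gamma_1,e_v)=0$, which gives $\eu\alpha\alpha>0$. This contradiction proves the claim.

It remains to check that Lemma \ref{dict} applies to $\beta'$. All $m_{i,l}(\beta')$ are non-negative. If $m_{i,l-1}(\beta')=0$ for some $v=(i,l)\neq 0$, then $e_v$ is $\beta'$-stable. The stable flag representations $X$ and $\gamma_1$ have no non-zero maps to $e_v$. Hence $m_v(X)=m_v(\gamma_1)=0$, contradicting $m_v(\alpha)>0$.

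So $X$ and $\gamma_1$ give adjacent generators $x$ and $y$ of $C_{r(\beta')}$, with $y$ rigid. Since $\beta=\beta'+c_1\gamma_1$, the given ray is spanned by $x*_{c_1}y$. This proves Theorem \ref{main}(3).

In the rigid case we found $x$ rigid and $\eu yx=0$. Conversely, for such a pair Theorem \ref{main}(2) shows that $x*_cy$ is extremal with self-pairing $1$, so it is a rigid generator. This proves Corollary \ref{rigidrec}. \qed

\section{The size of an exceptional representation}\label{size}

For a category $\cU$ as in (E1), let $|\cU|$ be the sum of the ranks of its simple objects. For exceptional $X$ put $N(X)=|X^\perp|$.

The \emph{size} of $X\in\mathbb{Z}^{Q_0}$ is the vector $(r,u,w_1,\dots,w_s)(X)$. For $k\geq2$ let $K_k$ be the set of $X$ with
$$r(X)\leq F_k,\quad u(X)\leq F_k,\quad r(X)+u(X)\leq F_{k+1},\quad w_i(X)\leq F_{k-1}\ \text{ for all }i.$$
This set is stable under $X\mapsto X^*$, and under subtracting vectors of non-negative size.

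\begin{theorem}\label{exc}
Let $Z\neq P_0$ be an exceptional representation of a star quiver, and let $N\geq\max(N(Z),2)$. Then $Z\in K_N$.
\end{theorem}

\subsection{Two estimates for $N(X)$}
\begin{lemma}\label{cost}
\begin{enumerate}
\item If $(X_1,\dots,X_k,X,Y_1,\dots,Y_l)$ is a complete exceptional sequence and no $X_p$ is $P_0$, then $N(X)\leq\sum u(X_p)+\sum r(Y_q)$.
\item Suppose that $P_0\notin\cU$, and let $\cU'$ be generated by some of the simple objects of $\cU$. Then $|\cU'^\perp|\leq|\cU^\perp|$. In particular $N(X)\leq|\cU^\perp|$ for each simple object $X$ of $\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Move the $X_p$ to the end using (E3), and note that $r(X_p')=u(X_p)$. The terms following $X$ now form a basis of $K_0(X^\perp)$. So each simple object of $X^\perp$ is a composition factor of one of them.

(2) Let $\cV=\cU'^\perp\supset\cU^\perp$. It suffices to show that each simple object $\gamma$ of $\cV$ with $r(\gamma)>0$ is a composition factor, in $\cV$, of a simple object of $\cU^\perp$. Suppose not. Then its projective cover $P$ in $\cV$ lies in ${}^\perp(\cU^\perp)=\cU$.

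Arrange the simple objects of $\cU'$ in an exceptional sequence. They have no non-zero maps to one another or to the simple projective $P_0$. Successive universal extensions by them therefore give an exact sequence
$$0\to P_0\to L\to C\to0,\qquad L\in\cV,\quad C\in\cU'.$$
For $V\in\cV$ we have $\Hom(L,V)=V(0)$. So $L$ is projective in $\cV$, and $P$ is a summand of $L$. The kernel of $P\to C$ lies in $\cU$ and is contained in $P_0$, so it is zero. Thus $P$ is a subobject of $C$ in $\cU$, and $P\in\cU'$. This contradicts $P\in\cU'^\perp$.
\end{proof}

\subsection{Some elementary inequalities}
The identity $F_{k+j}=F_{j+1}F_k+F_jF_{k-1}$ gives
\begin{equation}\label{sums}
K_k+K_{k+1}\subset K_{k+2},\qquad F_{j+1}K_k\subset K_{k+j},\qquad jK_k+K_{k-1}\subset K_{k+j},
\end{equation}
the last for $k\geq3$ and $j\geq1$. Induction on $j$ gives
\begin{equation}\label{ratio}
F_{j+3}F_k\leq2F_{k+j}\qquad(k\geq2,\ j\geq-1).
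\end{equation}
Let $T\neq P_0$ and $V\in K_k$ be indecomposable, and let $\nu=u(T)$. Lemma \ref{ext}, \eqref{ratio} and the inequality $4\nu\leq F_{\nu+4}$ give
\begin{equation}\label{extfib}
\ext(T,V)\leq\tfrac12F_{k+\nu+1},\qquad\text{and}\qquad\ext(T,V)\leq F_{k+\nu-1}\ \text{ if }\nu\leq1 .
\end{equation}

\subsection{Proof of Theorem \ref{exc}}
We use induction on $N$, for all star quivers at once. Intervals lie in $K_2$, so let $Z$ be a flag representation.

The simple objects of rank zero in $Z^\perp$ are the $e_v$, $v\neq 0$, with $m_v(Z)=0$. The other simple objects have no non-zero maps to these, so they also have $m_v=0$. Omitting these vertices from the flags changes neither the size of $Z$ nor, by (E2), the number $N(Z)$. So we may assume that $Z$ is reduced, and then $N(Z)\geq m$.

If $m\leq3$, then $Q$ has type $A$ or $D_4$. The widths are at most $1$, and $(r,u)$ is $(1,m-1)$, or is $(2,1)$ with $m=3$. The theorem holds in these cases. From now on $m\geq4$ and $N=N(Z)$.

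Let $\gamma_1,\dots,\gamma_m$ be the blocks. The block $\gamma_m$ is not injective, since $I_0\notin Z^\perp$. Set
\begin{align*}
B&=\gamma_1,&t&=z_1=\eu BZ,&X&=Z-tB,&\rho&=r(B),&\sigma&=u(B),\\
R&=\tau^{-1}\gamma_m,&z&=z_m=\eu ZR,&Y&=Z-zR,&\rho'&=u(R),&\sigma'&=r(R).
\end{align*}
Replacing $Z$ by $Z^*$ replaces $B,R,X,Y$ by $R^*,B^*,Y^*,X^*$. It thus interchanges the two rows, and it preserves
$$h=\eu BR.$$

The sequence $(R,Z,B,\gamma_2,\dots,\gamma_{m-1})$ is complete. Let $\cU$ be generated by $(R,Z,B)$. Since $\rho'=r(\gamma_m)$, we have
$$n_0:=|\cU^\perp|=N-\rho-\rho'\geq2 .$$
In particular $P_0\notin\cU$, so all objects of $\cU$ have non-negative size. We will use Lemma \ref{cost} together with the induction hypothesis without further comment. For instance, the simple objects of $\cU$ lie in $K_{n_0}$.

\subsubsection*{Step 1: the case $r(X)\leq0$}
Apply Lemma \ref{pair} to $(Z,B)$, and write $B=aE+bE'$. Then $r(E')\geq1$ and $E,E'\in K_{N-\rho}$. If $r(E)=0$, then $t\leq r(E')$ by Lemma \ref{ext}.

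Suppose that $a\geq1$. We claim that
$$b\leq a\,r(E)+(b-1)r(E')=\rho-r(E').$$
This is clear if $r(E)\geq1$. If $r(E)=0$, then $b=1$ would give $a=t$ and $Z=E$, which is false. So $b\geq2$, hence $2\leq t\leq r(E')$, and the claim follows.

Let $P=E+tE'$ be the projective cover of $E$. The complete sequence $(P,E',\gamma_2,\dots,\gamma_m)$ shows that $P\in K_{N-b}$. So $Z=bP-aE'\in K_N$ by \eqref{sums}.

Suppose that $a=0$ and $r(E)=0$. Then $t\leq\rho$, $B\in K_{N-\rho}$ and $E\in K_2$. Since $N-\rho\geq3$, we get $Z=tB+E\in K_N$ by \eqref{sums}.

We may therefore assume that $r(X)\geq1$ and, by duality, that $u(Y)\geq1$. By Lemma \ref{pair}, $X$ and $B$ are the simple objects for the pair $(Z,B)$, while $R$ and $Y$ are those for $(R,Z)$. So $X\in K_{N-\rho}$ and $Y\in K_{N-\rho'}$, and there are exact sequences
\begin{equation}\label{seqs}
0\to B\otimes\Hom(B,Z)\to Z\to X\to0,\qquad0\to Y\to Z\to R^z\to0 .
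\end{equation}
Since $\Ext(B,Z)=0$, we have $\Ext(B,R)=0$, so $h\geq0$. Since $\ext(X,B)=t\geq 1$, the flag representation $X$ is not projective, and
\begin{equation}\label{crude}
t\leq\rho\,u(X).
\end{equation}

\subsubsection*{Step 2: the case $\sigma=0$}
Here $B=P_v$ with $v$ on some arm $i$, and $X(v)=\eu BX=0$. Hence $t=-\eu X{P_v}=u(X)-w_i(X)$. So $r(Z)\leq r(X)+u(X)$ and $u(Z)=w_i(Z)=u(X)$. The other widths are those of $X$. Since $X\in K_{N-1}$, we get $Z\in K_N$.

We may now assume that $\sigma\geq1$ and, by duality, that $\sigma'\geq1$. Then $w_i(B)\leq\min(\rho,\sigma)$ and $w_i(R)\leq\min(\rho',\sigma')$.

\subsubsection*{Step 3: a sufficient condition}
Call $B$ \emph{special} if $\sigma=1<\rho$ or $\rho=\sigma=2$. We prove the following.

\smallskip
\emph{Suppose that $X\in K_k$, where $k=N-\rho-e\geq2$ and $e\geq\sigma$. Then $Z\in K_N$, unless $e=\sigma$ and $B$ is special. If $e=\rho=\sigma=2$, only the bound on the widths remains to be proved.}
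\smallskip

Put $j=\rho+e$. By \eqref{crude}, $t\leq\rho F_k$. If $e=\rho=\sigma=1$, then $tB\in K_{k+1}$ and we are done. So let $e\geq2$. Then
\begin{gather*}
r(Z)\leq(1+(j-2)^2)F_k,\qquad u(Z)\leq(1+\rho\sigma)F_k,\\
r(Z)+u(Z)\leq(2+\rho j)F_k\leq(1+(j-1)^2)F_k .
\end{gather*}
One has $2(1+i^2)\leq F_{i+5}$ for all $i\geq1$, so $(1+i^2)F_k\leq F_{k+i+2}$ by \eqref{ratio}. This bounds $r$ and $r+u$ as required. It also bounds $u$ when $j\geq4$, because $\rho\sigma\leq j^2/4\leq(j-2)^2$. When $j=3$, use $3F_k\leq F_{k+3}$.

Finally $w_i(Z)\leq F_{k-1}+\mu F_k$, where $\mu=\rho\min(\rho,\sigma)$. Since $F_k\leq2F_{k-1}$, this is at most $F_{N-1}=F_jF_k+F_{j-1}F_{k-1}$ provided that $2\mu\leq F_{j+2}-1$. For $j\geq5$ this follows from $\mu\leq\lfloor j^2/4\rfloor$. For $j=3,4$ it follows from $\mu\leq2$, which holds unless $e=\rho=\sigma=2$.

\subsubsection*{Step 4: the pair $(R,B)$}
Suppose that $h\geq1$. By duality we may assume that $\rho+\sigma\leq\rho'+\sigma'$. Apply Lemma \ref{pair} to $(R,B)$, and write
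$$B=aE+bE',\qquad R=bE+(hb-a)E',\qquad r(E')\geq1 .$$
If $a\geq b$, then $hb-a=(b^2-1)/a<b$, which gives $\rho'+\sigma'<\rho+\sigma$. So $b>a$. Then $ha-b=(a^2-1)/b<a$, and
$$R-(h-1)B=(b-(h-1)a)E+(b-a)E'$$
has both coefficients at least $1$. The complete sequence $(E',E,X,\gamma_2,\dots,\gamma_{m-1})$ now gives
\begin{equation}\label{gain}
N(X)\leq n_0+u(E)+u(E')\leq N-\rho-(h-1)\sigma .
\end{equation}

If $h\geq2$, Step 3 finishes the proof unless $h=2$ and $B$ is special. In that case $a=0$. Indeed, if $a\geq1$ then $b\geq2$, and either kind of special $B$ forces $r(E')=1$ and $u(E)\leq1$. Lemma \ref{ext} would then give $h\leq1$. If $h=1$, then $b>a$ also forces $a=0$.

So in all remaining cases, including $h=0$, the simple objects for $(R,B)$ are $B$ and
$$T=R-hB,$$
and $T$ is a quotient of $R$. Put $\nu=u(T)$, so that $N=n_0+\rho+h\sigma+\nu$.

\subsubsection*{Step 5: the simple objects of $\cU$}
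The exceptional sequence $(Y,B,T)$ generates $\cU$. Put $g=\eu BY=t-hz$.

Suppose that $g\geq0$. By \eqref{seqs}, the map $B\otimes\Hom(B,Y)\to Y\subset Z$ is injective. So Lemma \ref{pair}(1) shows that $A=Y-gB$ is exceptional, and that $(B,A,T)$ is an exceptional sequence generating $\cU$. (For $g=0$ this follows from (E2).) We compute
$$\eu AB=-g,\qquad\eu TB=-h,\qquad\eu TA=-z .$$
By (E2), $B$, $A$ and $T$ are the simple objects of $\cU$. Moreover $X=A+zT$, and $(T,X)$ is an exceptional pair generating the same category as $(A,T)$. The two parts of Lemma \ref{cost} give
\begin{equation}\label{gain2}
N(X)\leq\nu+n_0=N-\rho-h\sigma .
\end{equation}

Suppose that $g=-f<0$. We have $\Hom(T,Y)\subset\Hom(R,Y)=0$. So by (E2), $Y$, $B$ and $T$ are the simple objects of $\cU$. In this case
\begin{equation}\label{neg}
y:=\ext(T,Y)=z-hf,\qquad X=Y+zT+fB .
\end{equation}

\subsubsection*{Step 6: the case $h=0$}
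Here $g=t>0$, $T=R$ and $Z=X+Y-A$. If $\rho+\rho'\geq3$, then $X+Y\in K_{N-1}+K_{N-2}$ and we are done. So let $\rho=\rho'=1$. We claim that
$$(1+\sigma)t\leq F_{N-1}.$$
We have $t=\ext(A,B)$. If $u(A)\geq1$, then $t\leq u(A)$, so $(1+\sigma)t\leq u(Y)\leq F_{N-1}$. If $u(A)=0$, then $t=1$, and the claim follows from $B\in K_{N-2}$.

The claim gives $r(Z)+u(Z)\leq F_N+F_{N-1}$ and $r(Z)\leq\frac32F_{N-1}\leq F_N$. By duality, $u(Z)\leq F_N$ and $(1+\sigma')z\leq F_{N-1}$.

Since $w_i(Z)\leq F_{N-2}+\min(t,z)$, it remains to show that $\min(t,z)\leq F_{N-3}$. If $\sigma'\geq2$, then $z\leq\frac13F_{N-1}\leq F_{N-3}$. If $r(A)=0$, then $t=1$. In the remaining case $A$ is a flag representation, and $R$ and $B$ have rank one. The equation $\eu RB=0$ says that $R$ extends further than $B$ on exactly one arm $i$. Therefore
$$t=\eu A{R-B}=\sum_{v\neq0}m_v(A)\,\bigl(R(v)-B(v)\bigr)\leq w_i(A)\leq F_{N-3}.$$

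\subsubsection*{Step 7: the case $h=1$}
Put $j=\rho+\sigma$. Let $p=\ext(T,V)$, where $V$ is a simple object of $\cU$. By \eqref{extfib}, $p\leq\frac12F_{N+1-j}$. Then \eqref{ratio} gives
$$F_{j+1}p\leq F_{N-1},\qquad F_jp\leq F_{N-2},\qquad\text{and}\quad F_{j-1}p\leq F_{N-3}\ \text{ if }j\geq3 .$$
Since $F_{j+1}\geq j$, $F_j\geq j-1$ and $F_{j-1}\geq\lfloor j/2\rfloor$, we conclude that
\begin{equation}\label{pB}
pB\in K_{N-2},\ \text{ except possibly for the widths when }\rho=\sigma=1 .
\end{equation}

Suppose that $g\geq0$. By \eqref{gain2} and Step 3 we may assume that $B$ is special, so $j\geq3$. We have $Z=(Y+zT)+zB$, and $zB\in K_{N-2}$ by \eqref{pB} with $V=A$. It suffices to show that $Y+zT\in K_{N-1}$. If $\nu=0$, then $T$ has size zero, because it is not projective. If $\nu\geq1$, then $Y\in K_{N-2}$, and $zT=X-A\in K_{N-3}$ by \eqref{gain2}. Either way we are done.

Suppose that $g<0$. Then $t=y$ and $Z=X+yB$. By \eqref{pB} with $V=Y$, we need only bound $w_i(Z)$ when $\rho=\sigma=1$. For this it suffices that $y\leq F_{N-3}$. If $\nu\leq1$, this holds by \eqref{extfib}. If $w_i(T)\geq2$, it holds because $2y\leq2z\leq w_i(X)\leq F_{N-2}$ by \eqref{neg}. In the remaining case $w_i(R)\leq w_i(T)+1\leq2\leq\nu$, and we get directly
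$$w_i(Z)=w_i(Y)+z\,w_i(R)\leq u(Y)+z\nu\leq u(X)\leq F_{N-1}.$$

\subsubsection*{Step 8: the case $h=2$, with $B$ special}
If $g\geq0$, then \eqref{gain2} and Step 3 apply with $e=2\sigma$. So let $g<0$, and put $k=N-\rho-\sigma=n_0+\sigma+\nu$. By \eqref{gain}, $X\in K_k$. By \eqref{neg},
$$t=2y+3f,\qquad u(X)=u(Y)+\nu(y+2f)+\sigma f .$$
If $\nu\geq1$, then $t\leq u(X)+y\leq\frac32F_k$ by \eqref{extfib}. If $\nu=0$, Lemma \ref{ext} gives $2=\ext(T,B)\leq\sigma$ and $y\leq\min(u(Y),F_{k-1})$. In that case $\sigma=2$ and $2t\leq3u(X)+y\leq3F_k+F_{k-1}$.

If $\rho=\sigma=2$, we obtain in both cases
$$w_i(Z)\leq F_{k-1}+2t\leq3F_k+2F_{k-1}=F_{N-1},$$
and Step 3 supplies the other bounds.

If $\sigma=1<\rho$, then $\nu\geq1$, so $t\leq F_{k+1}$. Here $N=k+\rho+1$. Both $r(Z)$ and $u(Z)$ are at most $F_k+\rho F_{k+1}\leq F_N$. The widths are at most $F_{k-1}+F_{k+1}\leq F_{N-1}$. Lastly $r(Z)+u(Z)\leq(\rho+2)F_{k+1}\leq F_{N+1}$, by \eqref{ratio} and $2(\rho+2)\leq F_{\rho+4}$.

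This completes the proof of Theorem \ref{exc}. \qed

\section{Bounds for all extremal rays}

Let $x$ be a generator of $\Gamma_n(s)$, with $\alpha$ and blocks as in Proposition \ref{DW}. Then
$$r(\alpha)=r(x),\qquad w_i(\alpha)=\sum_{k\geq1}x_{i,k},\qquad r(\alpha)+u(\alpha)=\sum_i\sum_{k\geq1}x_{i,k},$$
and $\sum_qr(\gamma_q)\leq n$.

\subsection{Reduction to exceptional representations}
\begin{lemma}\label{reduce}
There are an integer $j$ with $0\leq j\leq n-2$, and exceptional representations $X_1,\dots,X_p\neq P_0$, not necessarily distinct, such that
$$N(X_i)\leq n-j,\qquad p\leq\max(1,\lfloor3j/2\rfloor-1),$$
and $X_1+\dots+X_p-\alpha$ has non-negative size.
\end{lemma}
\begin{proof}
If $x$ is rigid, take $j=0$ and $X_1=\alpha$. Otherwise write the sequence of blocks as $(\mathbf{L},M,\mathbf{R})$, where $M$ is the non-exceptional block. Here $m\geq4$, since $Q$ is not of Dynkin type. So the blocks other than $M$ have total rank at least $3$.

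Complete $(\mathbf{L},\mathbf{R})$ to $(\mathbf{L},E',E,\mathbf{R})$, where $E,E'$ are the simple objects of $\mathbf{L}^\perp\cap{}^\perp\mathbf{R}$. A general representation of dimension $M$ lies in this category. So $M=aE+bE'$ with $a^2+b^2\leq\ell ab$, where $\ell=\ext(E,E')$. It follows that $\ell\geq2$, that $1\leq a<\ell b$, and that $r(E')\geq1$. By Lemma \ref{ext},
\begin{equation}\label{either}
r(E)\geq1,\qquad\text{or else}\qquad r(E')\geq2\ \text{ and }\ a<b\,r(E').
\end{equation}

Let $P=E+\ell E'$, so that $(\mathbf{L},P,E',\mathbf{R})$ is complete. Mutating $P$, and then $E'$, to the left past $\mathbf{L}$ gives complete sequences $(X',\mathbf{L},E',\mathbf{R})$ and $(X',X,\mathbf{L},\mathbf{R})$. Then $(X,\mathbf{L},E,\mathbf{R})$ is also complete. Neither $X$ nor $X'$ is $P_0$.

Complete sequences are bases of $\mathbb{Z}^{Q_0}$, so $\eu X{E'}=\pm1$ and $\eu{X'}E=\pm1$. The primitive vector $\alpha$ is determined up to sign by the equations $\eu\alpha{\gamma_q}=0$. Hence a positive integer multiple of $\alpha$ equals $\pm aX\pm bX'$. There are three cases.

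If it equals $bX'-aX$, take $p=b$ copies of $X'$ and $j=r(M)-r(E')$. By \eqref{either}, $p\leq\max(1,j)$. Lemma \ref{cost}(1) gives $N(X')\leq n-j$.

If it equals $aX-bX'$, take $p=a$ copies of $X$ and $j=r(M)-r(E)$. In the same way, $p\leq j$ and $N(X)\leq n-j$.

If it equals $aX+bX'$, then $\eu\alpha\alpha\leq0$ forces $\eu X{X'}<0$. So $X$ and $X'$ are the simple objects of ${}^\perp(\mathbf{L},\mathbf{R})$. Take $p=a+b$ and $j=r(M)$, and apply Lemma \ref{cost}(2). By \eqref{either}, either $p\leq j$, or $a\leq j-1$ and $b\leq j/2$.

Since $j\leq\lfloor3j/2\rfloor-1$ for $j\geq2$, the lemma follows.
\end{proof}

\subsection{Proof of the bounds in Theorem \ref{fib}}
In Lemma \ref{reduce} we have $p\leq F_{j+1}$, and each $X_i$ lies in $K_{n-j}$ by Theorem \ref{exc}. So $\alpha\in K_n$ by \eqref{sums}. These are the three inequalities of Theorem \ref{fib}. That they are attained is shown in Section \ref{sharp}. \qed

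\subsection{Proof of Proposition \ref{fixeds}(2)}
In Lemma \ref{reduce} we also have $p\leq5^{j/4}$. So it suffices to prove that $r(Z)+u(Z)\leq3\cdot5^{N(Z)/4}$ for exceptional $Z$ when $s=3$. As in Section \ref{size}, we may assume that $Z$ is reduced with $m\geq2$. Then $r+u=w_1+w_2+w_3\leq3\min(r,u)\leq3\sqrt{ru}$.

The vector $\xi=I_0+r(Z)\tau Z$ satisfies $\eu Z\xi=0$, so it is a combination of the blocks. It also satisfies $\eu{\gamma_q}\xi=r_q$, where $r_q=r(\gamma_q)$. Let $H=(\eu{\gamma_p}{\gamma_q})$ and $\mathbf{r}=(r_q)$. Then
$$1+r(Z)u(Z)=r(\xi)=\mathbf{r}^{T}H^{-1}\mathbf{r}.$$
The matrix $H$ is unitriangular. For $p<q$, the formula for the Euler form gives
$$0\leq-\eu{\gamma_q}{\gamma_p}=-\eu{\gamma_q}{\gamma_p}-\eu{\gamma_p}{\gamma_q}\leq(s-2)r_pr_q=r_pr_q .$$
Expanding $H^{-1}$ as a sum over monotone chains of indices, we obtain
$$1+r(Z)u(Z)\leq\prod_q(1+r_q^2)\leq\prod_q5^{r_q/2}=5^{N(Z)/2}.$$
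This gives the required bound. \qed

\section{Examples}

\subsection{Rays attaining the bounds}\label{sharp}
Let $x$ be a rigid generator of $\Gamma_n(s)$, of size $(r,u,w_1,\dots,w_s)$. Then $\eu{\varepsilon_i}x=0$ and $\eu x{\varepsilon_i}=w_i-u$. To form $x*_1\varepsilon_i$, one adds $u-w_i$ columns of height $n$ to $\lambda_i$, and adds one box to each column of the other diagrams. By Corollary \ref{rigidrec}, $(x*_1\varepsilon_i)^*$ is a rigid generator of $\Gamma_{n+1}(s)$. Its size is given by
\begin{equation}\label{step}
(r,u)\mapsto(u,\ r+u-w_i),\qquad w_i\mapsto u,
\end{equation}
with the other widths unchanged.

Start from $x_2=(\omega_1,\omega_1,0,\dots,0)$, and put $x_{n+1}=(x_n*_1\varepsilon_i)^*$, where $i\equiv n+1\pmod s$. By \eqref{step}, $x_n$ has $(r,u)=(f_{n-1},f_n)$ for a sequence of positive integers with $f_1=f_2=1$.

For $n\leq s$, every step up to $x_n$ uses an empty diagram. So $f_n=F_n$, and the non-zero entries of $x_n$ are multiples of single fundamental weights, with coefficients $1,F_1,\dots,F_{n-1}$. Their sum is $F_{n+1}$, and $x_n^*$ has level $F_n$. This completes the proof of Theorem \ref{fib}. For example, omitting zero entries,
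$$x_4^*=(\omega_2,\omega_2,\omega_2,2\omega_3),\qquad x_6^*=(\omega_3,\omega_3,\omega_3,2\omega_4,3\omega_2,5\omega_5).$$

For $n\geq s+2$, the widths of $x_n$ are $f_{n-1},\dots,f_{n-s}$ in some order. Since they add up to $f_{n-1}+f_n$, we get
$$f_n=f_{n-2}+f_{n-3}+\dots+f_{n-s}.$$
By induction $f_n\geq c_s\theta_s^n$ for some $c_s>0$. This proves Proposition \ref{fixeds}(1).

\subsection{A non-rigid ray for $\SL(5)$}\label{nonrigidex}
Let $s=4$. The generators $x=(\omega_2,\omega_2,0,0)$ and $y=(0,0,\omega_3,\omega_1)$ of $\Gamma_4(4)$ have $\eu xy=\eu yx=-1$.

They are adjacent. To see this, take traceless matrices realizing a point $(a\omega_2,b\omega_2,c\omega_3,d\omega_1)$ of $\Gamma_4(4)$. The spectrum of $A_1+A_2$ is symmetric about $0$, while the two middle eigenvalues of $A_3+A_4$ both equal $(c-d)/4$. So $c=d$ and $A_1+A_2$ is singular, which forces $a=b$. Therefore
$$x*_1y=(\omega_3,\omega_3,\omega_3,\omega_1)$$
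spans an extremal ray of $\Gamma_5(4)$. It has self-pairing $0$, so it is not rigid.

The generators $(\omega_1,\omega_1,0,0)$ and $(0,0,\omega_1,\omega_1)$ of $\Gamma_2(4)$ give the same values of the form. They are not adjacent, since their sum is also $(\omega_1,0,\omega_1,0)+(0,\omega_1,0,\omega_1)$. Accordingly, the operation sends them to $(\omega_2,\omega_2,\omega_1,\omega_1)$, which is not extremal in $\Gamma_3(4)$.

\begin{thebibliography}{DW00}

\bibitem[Be01]{Be01} P.~Belkale, \emph{Local systems on $\mathbb{P}^1-S$ for $S$ a finite set}, Compositio Math. 129 (2001), 67--86.

\bibitem[Be19]{Be19} P.~Belkale, \emph{Extremal rays in the Hermitian eigenvalue problem}, Math. Ann. 373 (2019); arXiv:1705.10580. Numbering refers to the arXiv version.

\bibitem[Be22]{Be22} P.~Belkale, \emph{Rigid local systems and the multiplicative eigenvalue problem}, Ann. of Math. 195 (2022); arXiv:2005.12457.

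\bibitem[BK]{BK} P.~Belkale and J.~Kiers, \emph{Extremal rays in the Hermitian eigenvalue problem for arbitrary types}, Transform. Groups 25 (2020); arXiv:1803.03350.

\bibitem[BL]{BL} H.~Bercovici and W.~S.~Li, \emph{The enumeration of extreme rigid honeycombs}, arXiv:2004.05736.

\bibitem[BLT]{BLT} H.~Bercovici, W.~S.~Li and D.~Timotin, \emph{A family of reductions for Schubert intersection problems}, J. Algebraic Combin. 33 (2011), 609--649.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, CMS Conf. Proc. 14 (1993), 117--124.

\bibitem[DM]{DM} H.~Derksen and V.~Makam, \emph{Degree bounds for semi-invariant rings of quivers}, arXiv:1603.00417.

\bibitem[DW00]{DW00} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem[DW11]{DW11} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131; arXiv:math/0608288.

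\bibitem[Fu]{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem[Kie]{Ki} J.~Kiers, \emph{Extremal rays of the embedded subgroup saturation cone}, arXiv:1909.09262.

\bibitem[Kin]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Kly]{Kly} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem[KTW]{KTW} A.~Knutson, T.~Tao and C.~Woodward, \emph{The honeycomb model of $\mathrm{GL}_n(\mathbb{C})$ tensor products II: Puzzles determine facets of the Littlewood--Richardson cone}, J. Amer. Math. Soc. 17 (2004), 19--48.

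\bibitem[Re]{Re} N.~Ressayre, \emph{GIT-cones and quivers}, arXiv:0903.1202.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. 171 (1994), 339--352.

\bibitem[S91]{S91} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991), 385--395.

\bibitem[S92]{S92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\end{thebibliography}
\end{document}
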